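\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\sM}{\mathcal M^{1/2}}
\newcommand{\G}{\mathbb G}
\newcommand{\U}{\mathbb U}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cs}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pz}{\mathrm P_0}
\newcommand{\Po}{\mathrm P_1}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\let\ep=\epsilon
\let\ga=\gamma
\let\la=\lambda
\let\pa=\partial

\begin{document}
\title[Linearized Boltzmann equation]{Sharp Pointwise Structure of the Linearized Boltzmann Equation with Cutoff Hard and Soft Potentials}
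\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, in the whole space-time, the solution of the linearized Boltzmann equation with spatially localized data, for all cutoff potentials $-3<\ga<1$. Inside the sound cone we obtain the Huygens, diffusion and Riesz waves, also for soft and very soft potentials, with no velocity weight on the data. Outside the cone the solution is bounded by a fluid tail, which does not depend on the weight, and a particle wave, which does. We prove lower bounds for each of these terms. Ahead of the sound front, at finite Mach number, we find the exact logarithmic decay rate, constant included. For $\ga<-1$ and weak weights it is governed by fast particles which leave the region and turn back. This extends and sharpens the pointwise estimate of Lin, Wang and Wu \cite{LWW}.
\end{abstract}

\maketitle

\section{Introduction}

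\subsection{The models}
The Boltzmann equation for a distribution function $F(t,x,\xi)$, $x,\xi\in\R^3$, reads
\[
\pa_tF+\xi\cdot\nabla_xF=\int_{\R^3\times S^2}|\xi-\xi_*|^\ga B(\vartheta)\{F(\xi_*')F(\xi')-F(\xi_*)F(\xi)\}\,d\xi_*d\omega ,
\]
where $\xi'=\xi-[(\xi-\xi_*)\cdot\omega]\omega$, $\xi_*'=\xi+\xi_*-\xi'$ and $\cos\vartheta=|(\xi-\xi_*)\cdot\omega|/|\xi-\xi_*|$. Our standing assumptions are
\[
-3<\ga<1,\qquad 0<B(\vartheta)\le C\cos\vartheta\quad(0\le\vartheta<\pi/2).
\]
Let $\M=(2\pi)^{-3/2}e^{-|\xi|^2/2}$ and $F=\M+\sM f$. The terms linear in $f$ give
\begin{equation}\label{eq}
\pa_tf+\xi\cdot\nabla_xf=Lf,\qquad f(0)=f_0 .
\end{equation}
We write $f(t)=\G^tf_0$. An orthonormal basis of $\Ker L$ is formed by $\chi_0=\sM$, $\chi_i=\xi_i\sM$ $(i=1,2,3)$ and $\chi_4=6^{-1/2}(|\xi|^2-3)\sM$. The orthogonal projection onto $\Ker L$ is $\Pz$, and $\Po=\mathrm{Id}-\Pz$. On $\Ker L$, the operator $\Pz\xi_1\Pz$ has the eigenvectors
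\[
E_{0,1}=\sqrt{\tfrac3{10}}\chi_0\pm\sqrt{\tfrac12}\chi_1+\sqrt{\tfrac15}\chi_4,\qquad
E_2=-\sqrt{\tfrac25}\chi_0+\sqrt{\tfrac35}\chi_4,\qquad E_3=\chi_2,\qquad E_4=\chi_3 ,
\]
with eigenvalues $a_{0,1}=\pm\cs$ and $a_2=a_3=a_4=0$. Here $\cs=\sqrt{5/3}$ is the speed of sound.

\subsection{Main results}
We first fix the notation. The norm and inner product of $L^2_\xi$ are $|\cdot|_2$ and $\jb{\cdot,\cdot}$, and $\|\cdot\|$ is the norm of $L^2_{x,\xi}$. We put $\jb\xi=(1+|\xi|^2)^{1/2}$, $\one_R=\one_{\{|\xi|\le R\}}$ and $\one_R^c=1-\one_R$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds up to constants. For $0\le p\le2$ and a fixed $\alpha>0$, let
\[
\tn{f_0}_p=\big|e^{\alpha|\xi|^p}\sup\nolimits_x|f_0(x,\xi)|\big|_2 .
\]
Thus $\tn{\cdot}_0$ carries no velocity weight. To a point $(t,x)$ we attach the numbers
\[
d=|x|-\cs t,\qquad u=1+\frac{|x|}{1+t}.
\]

The fluid waves are described by the following quantities. Put $E=E_0$, $\varpi=\xi_1-\cs$ and
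\[
A=\jb{\varpi E,(-L)^{-1}\varpi E},\qquad \nu_\infty=\int_{S^2}B\,d\omega,\qquad
\kappa=\frac2{3-\ga},\qquad c_*=\min_{v>0}\Big(\frac{v^2}4+\nu_\infty v^{\ga-1}\Big).
\]
The number $A>0$ is the attenuation coefficient of sound. Define
\begin{equation}\label{I}
I(t,r)=\min_{z\ge0}\Big\{\frac{(r-z)_+^2}{4A(1+t)}+c_*z^\kappa\Big\},
\end{equation}
so that $I(t,r)\asymp\min\{r^2/(1+t),r^\kappa\}$ for $r\ge0$. The particle waves are described by
\begin{equation}\label{Ep}
\cE_p(t,x)=u^p+\min\{tu^\ga,\Lambda_p(t)\},\qquad
\Lambda_p(t)=\min_{v\ge2}\big\{\alpha v^p+\pi v\sqrt{\log v}+\nu_\infty tv^\ga\big\}\quad(\ga<0),
\end{equation}
with $\Lambda_p=\infty$ for $\ga\ge0$. For $\ga<0$ and large $t$,
\[
\Lambda_p(t)\asymp t^{\frac p{p-\ga}}\quad(1<p\le2),\qquad
\Lambda_p(t)\asymp t^{\frac1{1-\ga}}(\log t)^{\frac{-\ga}{2(1-\ga)}}\quad(0\le p\le1).
\]

\begin{theorem}\label{T1}
Let $-3<\ga<1$, $0\le p\le2$, $\alpha>0$ and $0<\ep<1$. There are $C,c>0$ such that, if $f_0$ vanishes for $|x|\ge1$, then for all $t\ge0$ and almost all $x$,
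\[
|f(t,x)|_2\le C\,\mathcal W_\ep(t,x)\,\tn{f_0}_0+Ce^{-c\,\cE_p(t,x)}\tn{f_0}_p ,
\]
where
\[
\mathcal W_\ep(t,x)=(1+t)^{-2}e^{-(1-\ep)I(t,|d|)-cu^2}+\one_{\{|x|\le\cs t\}}(1+t)^{-3/2}\Big(1+\frac{|x|^2}{1+t}\Big)^{-3/2}.
\]
\end{theorem}

To state the converse, let $\cN_p(t,x)$ be the supremum of $|f(t,x)|_2$ over all data which are continuous in $x$, vanish for $|x|\ge1$ and satisfy $\tn{f_0}_p\le1$. For such data $f(t,x)$ is continuous in $x$ with values in $L^2_\xi$, so Theorem \ref{T1} bounds $\cN_p$ at every point. Where $\Lambda_p$ enters a lower bound we assume
\begin{equation}\label{H}
B(\vartheta)\gtrsim\cos\vartheta\quad\text{if }\ga<0 .
\end{equation}

\begin{theorem}\label{T2}
Let $-3<\ga<1$, $0\le p\le2$ and $\alpha>0$. There are $C,c>0$ such that the following hold for $t\ge C$.
\begin{enumerate}
\item[(a)] If $d\le-\sqrt t$, then $\cN_p(t,x)\ge c\,t^{-2}e^{-d^2/(4At)}+c\,(t+|x|^2)^{-3/2}$.
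\item[(b)] For each $r\ge\sqrt t$ there is $x$ with $r\le d\le Cr$ and $\cN_p(t,x)\ge c\,t^{-2}e^{-C(I(t,d)+u^2)}$.
\item[(c)] Under \eqref{H}, $\cN_p(t,x)\ge e^{-C\cE_p(t,x)}$ for every $x$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T3}
Let $-3<\ga<1$, $0\le p\le2$, $\alpha>0$, $\varsigma>0$, and assume \eqref{H}. If $t\to\infty$, $r/\sqrt{t\log t}\to\infty$ and $r=O(t)$, then
\[
-\log\sup_{r\le|x|-\cs t\le(1+\varsigma)r}\cN_p(t,x)=(1+o(1))\min\{I(t,r),\Lambda_p(t)\}.
\]
\end{theorem}

\subsection{Method of proof}
The pointwise theory began with Liu and Yu \cite{LY1,LY2} for hard spheres, and Lee, Liu and Yu \cite{LLY} treated hard potentials. The closest earlier result is Theorem 1 of Lin, Wang and Wu \cite{LWW}, which assumes $\ga>-2$ and $p>0$. For $\jb x\le2Mt$, with $M$ large, it gives the fluid waves with polynomial profiles if $\ga\ge0$, and the uniform rate $(1+t)^{-3/2}$ if $\ga<0$. For $\jb x\ge2Mt$ it gives the decay $\exp(-c(\jb x+t)^{p/(p+1-\ga)})$.

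The uniform rate and the exterior decay were extended to the nonlinear equation in \cite{LLWW}. The nonlinear wave structure for $0\le\ga<1$, with polynomial weights and profiles, is in \cite{LWW24}. A fractional mixture estimate for $-3<\ga\le-2$ is proved in \cite{LWW23}, and decay in global norms for all soft potentials is studied in \cite{YY,LWYZ}. We know of no earlier description of the waves inside the sound cone for $\ga<0$.

We keep the two decompositions of \cite{LY1,LWW} and estimate the pieces differently. For the long waves, the eigenfunctions of Ellis and Pinsky \cite{EP} are replaced by finite sections of their formal series, which exist without a spectral gap. The errors are controlled by Kawashima's compensating function \cite{Ka} and a time-velocity splitting as in \cite{SG}. For the particle waves, we split off a compact part of the collision operator, as in \cite{GMM}, and bound the whole Picard series of the rest by an action on velocity paths. The regularization comes from a resolvent estimate of the kind used in \cite{Uk,EP}, so the collision kernel is never differentiated.

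Outside the sound cone we use weighted energy estimates for a sequence of velocity truncations. Truncation, and rate functions of the form \eqref{I}, are familiar from sums of independent variables with stretched exponential tails \cite{Na,BKLP}. Large deviations caused by long flights were studied for a scalar BGK model in \cite{BCGN}. For the lower bounds the difficulty is that $\G^t$ does not preserve positivity. We show that an acoustic wave packet emits fast particles with a definite sign, and follow them with a positive semigroup.

\subsection{Significant points of the paper}
\begin{itemize}
\item \emph{Fluid structure without weights.} For $|x|\lesssim t$ and large $t$ we have $\cE_0\gtrsim t^{1/4}$. So Theorem \ref{T1} with $p=0$ gives the complete fluid structure for every $-3<\ga<1$.
\item \emph{The exterior decay.} The decay starts at the sound front, and the fluid tail has the exponent $\kappa$ whatever $p$ is. Since $\cE_p\gtrsim(\jb x+t)^{p/(p+1-\ga)}$, Theorem \ref{T1} contains the exterior rate of \cite{LWW}. For $p<2$ it improves the power of $t$ on every supersonic ray.
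\item \emph{Returning particles.} A particle of large speed $v$ can reverse its direction by many small deflections, at the cost $\pi v\sqrt{\log v}$. On supersonic rays this cost is of lower order than that of the fluid tail, that is $\Lambda_p=o(t^\kappa)$, exactly when $\ga<-1$ and $p<2|\ga|/(1+|\ga|)$.
\item \emph{What is not claimed.} The lower bound for the fluid tail holds at some point of each shell, not at every point. For $|x|\gg t$ the exponents are determined only up to constant factors. We do not treat the nonlinear equation.
\end{itemize}

Section \ref{pre} collects the properties of $L$. Sections \ref{LS} and \ref{WR} treat the two decompositions. Theorem \ref{T1} is proved in Section \ref{GW}, and Theorems \ref{T2} and \ref{T3} in Section \ref{LB}.

\section{Basic properties of the collision operator}\label{pre}

We have $L=-\nu+K$ and $K=K_2-K_1$, where $\nu(\xi)=\nu_\infty\int|\xi-\xi_*|^\ga\M(\xi_*)d\xi_*$ and
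\begin{equation}\label{Kform}
K(g\sM)(\xi)=\sM(\xi)\int B|\xi-\xi_*|^\ga\M(\xi_*)\{g(\xi')+g(\xi_*')-g(\xi_*)\}\,d\xi_*d\omega .
\end{equation}
The first two terms form $K_2$. The operator $L$ is self-adjoint and commutes with $O(3)$. Moreover $\nu\asymp\jb\xi^\ga$ and $\nu/|\xi|^\ga\to\nu_\infty$ as $|\xi|\to\infty$. As $\ga<1$, this gives, for each $\ep>0$,
\begin{equation}\label{nuR}
\nu(\xi)\ge(1-\ep)\nu_\infty R^{\ga-1}(|\xi|+\cs)\qquad\text{for }|\xi|\le R,\quad R\ge R_\ep .
\end{equation}

We use two classical facts. The first is the coercivity estimate
\begin{equation}\label{coer}
\jb{Lg,g}\le-c|\Po g|_\sigma^2,\qquad |g|_\sigma:=|\nu^{1/2}g|_2 ;
\end{equation}
see \cite{Gr} for $\ga\ge0$ and \cite{Guo} for $\ga<0$. In particular $\G^t$ is a contraction on $L^2_{x,\xi}$. The second is Grad's representation \cite{Gr} of the symmetric kernels $k_1,k_2\ge0$ of $K_1,K_2$. Let $V=\xi_*-\xi$, let $\xi_\perp$ be the component of $\xi$ orthogonal to $V$, and put
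\[
q(\xi,\xi_*)=\frac18\Big(|V|^2+\frac{(|\xi|^2-|\xi_*|^2)^2}{|V|^2}\Big).
\]
Then $k_1=\nu_\infty|V|^\ga\sM(\xi)\sM(\xi_*)$ and
\begin{equation}\label{Grad}
k_2(\xi,\xi_*)\lesssim\frac{e^{-q}}{|V|}\int_{z\perp V}(|V|^2+|z|^2)^{\frac{\ga-1}2}e^{-|z+\xi_\perp|^2/2}\,dz .
\end{equation}
For $B=\cos\vartheta$ the two sides agree up to a constant factor, so the reverse inequality holds if $B\gtrsim\cos\vartheta$. Note that
\begin{equation}\label{q}
\max\Big\{\frac{|V|^2}8,\frac{\big||\xi|^2-|\xi_*|^2\big|}4\Big\}\le q\le\frac{|\xi|^2+|\xi_*|^2}4 .
\end{equation}

Fix $b$ with $\max\{2,-\ga\}<b<3$. Below, $K'$ denotes an operator with kernel $|k'|\le k_1+k_2$, and $|K'|$ is the operator with kernel $|k'|$. We call $K'$ \emph{$N$-small} if $k'$ vanishes on
\[
\Omega_N=\{|\xi|\le N,\ |\xi_*|\le N,\ |V|\ge1/N\}.
\]

\begin{lemma}\label{LK}
Let $0<\ep<1$ and $w=\jb\xi^le^{a|\xi|^2}$, with $l\in\R$ and $|a|<1/4$. Let $T_\ep$ have the kernel
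\[
\ep^{-1}\nu(\xi)^{-1}|k'(\xi,\xi_*)|\big(\jb\xi^2e^{q}\big)^{1-\ep}.
\]
The operators $T_\ep$, $w\nu^{-1}|K'|w^{-1}$ and $w\nu^{-1/2}|K'|\nu^{-1/2}w^{-1}$ are bounded on $L^2_\xi$. For $N$-small $K'$ their norms tend to $0$ as $N\to\infty$. Also $w|K'|w^{-1}$ is bounded, and if $S$ is a slab of width $h$, then
\begin{equation}\label{slab}
\big\||K'|\one_S\big\|_{L^2_\xi\to L^2_\xi}\lesssim h^{(3-b)/2}.
\end{equation}
\end{lemma}

\begin{proof}
Splitting at $|z|=1$ bounds the integral in \eqref{Grad} by $C\jb{\xi_\perp}^{\ga-1}(1+|V|^{1-b})$. Since $|\xi|\le|\xi_\perp|+C\sqrt q$, and by \eqref{q} for $k_1$, we get for every $\ep'>0$
\begin{equation}\label{kb}
k_1+k_2\lesssim|V|^{-b}\jb\xi^{\ga-1}e^{-(1-\ep')q}.
\end{equation}
If $\mu$ is the cosine of the angle between $\xi$ and $V$, then $8q=|V|^2+(|V|+2|\xi|\mu)^2$. Hence the mean of $e^{-\ep'q}$ over the directions of $V$ is $O(\jb\xi^{-1}e^{-\ep'|V|^2/8})$.

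The kernel of $T_\ep$ is $O(\jb\xi^{1-2\ep}|V|^{-b}e^{-\ep q/2})$, and the ratio of $\jb\xi$ and $\jb{\xi_*}$ is at most $C\jb V$. So its integrals in $\xi_*$ and in $\xi$ are $O(\jb\xi^{-2\ep})$ and $O(\jb{\xi_*}^{-2\ep})$. Off $\Omega_N$, either both speeds exceed $N/2$, or $|V|\notin[1/N,N/2]$. There both integrals therefore tend to $0$ uniformly. Schur's test gives the claims on $T_\ep$. The claims with $w$ follow in the same way, because $w(\xi)/w(\xi_*)\lesssim e^{(1-\ep)q}$ for small $\ep$. Finally $\int_S|V|^{-b}d\xi_*\lesssim h^{3-b}$, and Schur's test gives \eqref{slab}.
\end{proof}

Write $K=K_c+K_s$, where $K_c$ has the bounded kernel $(k_2-k_1)\one_{\Omega_N}$. For large $N$ the operator $-\nu+wK_sw^{-1}$ is dissipative, and $wK_c$ is bounded. Duhamel's formula then gives, for $w\ge1$ as above and uniformly in $\eta\in\R$,
\begin{equation}\label{wt}
|we^{t(L-i\eta\xi_1)}g|_2\lesssim(1+t)|wg|_2 .
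\end{equation}

If $\nu^{-1/2}g\in L^2_\xi$ and $\Pz g=0$, then by \eqref{coer} there is a unique $h=L^{-1}g$ with $Lh=g$, $\Pz h=0$ and $|h|_\sigma\lesssim|\nu^{-1/2}g|_2$. Let $\mathcal S$ be the space of $g$ with $\jb\xi^lg\in L^2_\xi$ for all $l$, and put
\[
|g|_*=\sup_\xi|g|/w_*,\qquad w_*=\jb\xi^{3-\ga}\sM .
\]

\begin{lemma}\label{Linv}
The operator $L^{-1}\Po$ maps $\mathcal S$ into $\mathcal S$, and $|L^{-1}\Po g|_*\lesssim|g/\nu|_*$.
\end{lemma}

\begin{proof}
The function $h=L^{-1}\Po g$ solves $h=\nu^{-1}K_sh+\nu^{-1}(K_ch-\Po g)$. Here $K_ch$ has compact support and is bounded by $C|h|_\sigma$. So it suffices that, for large $N$, $\nu^{-1}K_s$ be a strict contraction both for $|\cdot|_\sigma$ and for the norm in question. For weighted $L^2$ norms this is Lemma \ref{LK}.

For $|\cdot|_*$ we use a Povzner-type bound. We have $|\xi'|=|\xi|\sin\vartheta+O(|\xi_*|)$ and $|\xi_*'|=|\xi|\cos\vartheta+O(|\xi_*|)$. Since $3-\ga>2$, \eqref{Kform} gives
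\[
\lim_{|\xi|\to\infty}\frac{(K_1+K_2)w_*}{\nu w_*}=\frac1{\nu_\infty}\int_{S^2}B\,(\sin^{3-\ga}\vartheta+\cos^{3-\ga}\vartheta)\,d\omega<1 .
\]
On bounded sets, $|K_s|w_*\to0$ uniformly as $N\to\infty$, by \eqref{kb}.
\end{proof}

We also record three properties of $I$. It is nonincreasing in $t$ and nondecreasing in $r$. For $M\ge1$, $s>0$ and real $r,y,z$,
\begin{gather}
M^\kappa I(t,r)\le I(t,Mr)\le M^2I(t,r),\label{Iscale}\\
I(t+s,r+y+z)\le I(t,r)+\frac{y^2}{4As}+c_*|z|^\kappa .\label{Isub}
\end{gather}
The first follows by scaling. The second follows from the Cauchy--Schwarz inequality and the subadditivity of $z^\kappa$. Scaling also shows that
\begin{equation}\label{cstar}
\min_{v>0}\big(v^2/4+\nu_\infty v^{\ga-1}z\big)=c_*z^\kappa\qquad(z>0).
\end{equation}

\section{Long wave-short wave decomposition}\label{LS}

We call $f_0$ \emph{elementary} if $|f_0|\le1$ and $f_0$ is supported in $\{|x|\le1,\ |\xi|\le N\}$ for a fixed $N$. General data will be reduced to this case in Section \ref{gen}. Put
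\[
A_j=\jb{\Po\xi_1E_j,(-L)^{-1}\Po\xi_1E_j}>0,\qquad \Gamma_j(z)=(4\pi A_j)^{-1/2}e^{-z^2/(4A_j)} .
\]
By symmetry $A_0=A_1=A$ and $A_3=A_4$. Let $E_j(\omega)$ be the image of $E_j$ under a rotation taking the first axis to $\omega\in S^2$.

\begin{proposition}\label{Pexp}
Let $f_0$ be elementary and $n\ge1$. There is a finite sum
\begin{equation}\label{fL}
f_L=\sum_{j=0}^4\sum_{k,l\ge0}t^{-\frac{3+k+l}2}\int_{S^2}Y_{jkl}(\omega)\,\Gamma_j^{(2+k+3l)}\Big(\frac{x\cdot\omega-a_jt}{\sqrt t}\Big)d\omega
\end{equation}
such that $\|f(t)-f_L(t)\|\lesssim t^{-n}$ and $\|f_L(t)\|_{H^2_xL^2_\xi}\lesssim1$ for $t\ge1$. The $Y_{jkl}$ are $L^2_\xi$-valued polynomials whose number, degrees and coefficients are bounded independently of $f_0$. The sum $f_L^0$ of the terms with $k=l=0$ has, at the frequency $\eta\omega$, the Fourier transform
\begin{equation}\label{lead}
\sum_je^{-ia_j\eta t-A_j\eta^2t}\Big\langle\int f_0\,dx,E_j(\omega)\Big\rangle E_j(\omega).
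\end{equation}
\end{proposition}

\begin{proof}
Let $t$ be large. Put $L_\la=L+\la\xi_1$ with $\la=-i\eta$, $\eta\in\R$, and let $g$ be supported in $|\xi|\le N$ with $|g|_2\le1$. If $h(s)=e^{sL_\la}h(0)$ and $h(0)$ lies in a bounded subset of $\mathcal S$, then splitting at $\jb\xi=t^{1/30}$ and using \eqref{wt} gives, for every $n'$,
\begin{equation}\label{split}
|h(s)|_\sigma^2\ge ct^{-1/10}|h(s)|_2^2-O(t^{-n'}),\qquad0\le s\le t .
\end{equation}

\emph{Short waves: $|\eta|\ge t^{-2/5}$.} Let $\mathsf A=\Pz\xi_1\Pz$, $\mathsf D=\Po\xi_1\Pz$ and $\mathsf Q=\mathsf D^*\mathsf D$. The operator $S=\mathsf D-\mathsf D^*+\beta[\mathsf Q,\mathsf A]$ is skew-adjoint, has finite rank and has range in $\mathcal S$. Moreover
\[
\Pz[S,\xi_1]\Pz=-2\mathsf Q+\beta[[\mathsf Q,\mathsf A],\mathsf A].
\]
On $\Ker L$, the kernel of $\mathsf Q\ge0$ is spanned by $\chi_0$, and $\jb{[[\mathsf Q,\mathsf A],\mathsf A]\chi_0,\chi_0}=-2|\mathsf D\chi_1|_2^2<0$. So this operator is negative definite on $\Ker L$ for small $\beta>0$. For small $\delta>0$, the functional
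\[
\mathcal F=|h|_2^2+\delta\eta\jb\eta^{-2}\jb{iSh,h}
\]
is equivalent to $|h|_2^2$ and satisfies
\[
\mathcal F'\le-c|\Po h|_\sigma^2-c\delta\frac{\eta^2}{\jb\eta^2}|\Pz h|_2^2+C\delta\frac{|\eta|}{\jb\eta}|\Po h|_\sigma|h|_\sigma\le-c'\frac{\eta^2}{\jb\eta^2}|h|_\sigma^2 .
\]
By \eqref{split}, $\mathcal F'\le-ct^{-9/10}\mathcal F+O(t^{-n'})$. Hence $|e^{tL_\la}g|_2\lesssim t^{-n}$.

\emph{Long waves: $|\eta|\le t^{-2/5}$.} We solve $L_\la e_j=\varrho_je_j$ by formal series $e_j=\sum_{i\ge0}\la^ie_{j,i}$ and $\varrho_j=\sum_{i\ge1}\la^i\varrho_{j,i}$, with $e_{j,0}=E_j$ and $\varrho_{j,1}=a_j$. The equation of order $i$ is
\[
Le_{j,i}+\xi_1e_{j,i-1}=\sum_{k=1}^i\varrho_{j,k}e_{j,i-k}.
\]
We work with functions having the parities of $E_j$ in $\xi_2$ and $\xi_3$. In this class $a_j$ is a simple eigenvalue of $\mathsf A|_{\Ker L}$. The $\Po$ part of order $i$ determines $\Po e_{j,i}\in\mathcal S$, by Lemma \ref{Linv}. The $\Pz$ part of order $i+1$ then determines $\varrho_{j,i+1}$ and $\Pz e_{j,i}\perp E_j$. One finds $\varrho_{j,2}=A_j$. Each $e_{j,i}$ contains only finitely many spherical harmonics, since $L$ commutes with rotations.

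Cut the series at a large order $m$ and keep the same names. Then $L_\la e_j-\varrho_je_j=O(|\eta|^{m+1})$ in $L^2_\xi$, and $\operatorname{Re}\varrho_j\le0$. Therefore
\[
e^{tL_\la}e_j=e^{t\varrho_j}e_j+O(t|\eta|^{m+1}).
\]
The operator $L_\la$ is symmetric for the bilinear form $(g,h)=\int gh\,d\xi$, and $(e_i,e_j)=\delta_{ij}+O(\eta)$. Choose $b_j(\la)$ so that $h(0)=g-\sum b_je_j$ satisfies $(h(0),e_i)=0$ for all $i$. The $b_j$ are linear in the numbers $(g,e_i)$, with analytic coefficients. From $(h,e_i)'=\varrho_i(h,e_i)+O(|\eta|^{m+1})$ we obtain
\[
|\Pz h(s)|_2\lesssim|\eta||h(s)|_\sigma+t|\eta|^{m+1}.
\]
By \eqref{coer}, $(|h|_2^2)'\le-c|h|_\sigma^2+Ct^2\eta^{2m+2}$. With \eqref{split} and $m$ large, this gives
\begin{equation}\label{low}
e^{tL_\la}g=\sum_je^{t\varrho_j(\la)}b_j(\la)e_j(\la)+O(t^{-n}).
\end{equation}

\emph{Inversion.} Rotate \eqref{low} to the direction $\omega$ and take $g=\widehat f_0(\eta\omega)$. Since $t|\eta|^3\le t^{-1/5}$, Taylor expansion gives a finite sum
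\[
\widehat f(t,\eta\omega)=\sum_{j,k,l}e^{-ia_j\eta t-A_j\eta^2t}\eta^k(t\eta^3)^l\,\widetilde Y_{jkl}+O(t^{-n}),\qquad|\eta|\le t^{-2/5}.
\]
The $\widetilde Y_{jkl}$ are polynomials in the entries of the rotation. Averaging over all rotations that take the first axis to $\omega$ turns them into polynomials in $\omega$. On $|\eta|\ge t^{-2/5}$, both this sum and $\widehat f$ are $O(t^{-n})$ in $L^2(\eta^2d\eta d\omega d\xi)$. Insert the sum for $\widehat f$ in
\[
f(t,x)=\frac1{2(2\pi)^3}\int_{S^2}\int_\R e^{i\eta x\cdot\omega}\widehat f(t,\eta\omega)\,\eta^2d\eta d\omega
\]
and integrate in $\eta$. This gives \eqref{fL}, and Plancherel's theorem gives the two bounds.
\end{proof}

\section{Wave-remainder decomposition}\label{WR}

Let $\mathbb S^tg=e^{-\nu t}g(x-\xi t,\xi)$, and let $*$ denote convolution in time. If $K$ is replaced by $K'$, the solution of \eqref{eq} is the Picard series $\sum h^{(n)}$, where $h^{(0)}=\mathbb S^tf_0$ and $h^{(n)}=\mathbb S*K'h^{(n-1)}$. The series converges in $L^2_\xi L^\infty_x$, where $K'$ is bounded. For $K'=K_s$ we denote its sum by $\U^tf_0$. For $K'=K$ we define the wave part and the remainder by
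\[
W^{(n)}=\sum_{j\le n}h^{(j)},\qquad\mathcal R^{(n)}=f-W^{(n)}=\G*Kh^{(n)} .
\]

\subsection{Estimates on the wave part}
A \emph{path} of duration $t$ consists of velocities $\xi_0,\dots,\xi_n$ and times $s_0,\dots,s_n\ge0$ with sum $t$. We have
\begin{equation}\label{path}
h^{(n)}(t,x,\xi_n)=\int\prod_{j=0}^ne^{-s_j\nu(\xi_j)}\prod_{j=1}^nk'(\xi_j,\xi_{j-1})\,f_0\Big(x-\sum s_j\xi_j,\xi_0\Big)\prod_{j=1}^nds_jd\xi_{j-1}.
\end{equation}
Define the action of a path by
\[
\cA=\sum_{j=0}^ns_j\nu(\xi_j)+\sum_{j=1}^n\big\{q(\xi_j,\xi_{j-1})+2\log\jb{\xi_j}\big\}.
\]
Suppose that $|f_0(x,\xi)|\le e^{-\beta(\xi)}m(\xi)$. Take the factor $e^{-\beta(\xi_0)-(1-\ep)\cA}$ out of \eqref{path}, and integrate $s_1,\dots,s_n$ over $(0,\infty)$. Any set of paths then contributes to $|h^{(n)}(t,x,\xi)|$ at most
\begin{equation}\label{act}
\sup e^{-\beta(\xi_0)-(1-\ep)\cA}\;(T_\ep^nm)(\xi),
\end{equation}
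the supremum being over the paths in the set which lead from the support of $f_0$ to $(x,\xi)$. If $K'$ is $N$-small and $N\ge N_\ep$, then $\|T_\ep\|\le1/2$, so these bounds can be summed in $n$.

Write $v=\max|\xi_j|$. By \eqref{nuR} with $R=\max\{v,R_\ep\}$ and by \eqref{cstar}, a path from the unit ball to $x$ satisfies
\begin{equation}\label{flight}
\frac{v^2}4+\sum s_j\nu(\xi_j)\ge(1-\ep)c_*(|x|+\cs t)^\kappa-C_\ep,\qquad u\le v+2 .
\end{equation}
Put $\mathcal Y_\ep(t,x)=\exp\{-(1-\ep)c_*(|x|+\cs t)^\kappa-cu^2\}$, with a small $c=c(\ep)>0$.

\begin{lemma}\label{Lwave}
Let $0<\ep<1$, and let $f_0$ vanish for $|x|\ge1$.
\begin{enumerate}
\item[(i)] If $f_0$ is elementary, then $|W^{(n)}(t,x)|_2\lesssim\mathcal Y_\ep$ for each $n$.
\item[(ii)] If $N$ is large, then
\[
|\one_N\U^tf_0(x)|_2\lesssim\mathcal Y_\ep\tn{f_0}_0,\qquad
|\U^tf_0(x)|_2\lesssim\mathcal Y_\ep\tn{f_0}_0+e^{-c\cE_p}\tn{f_0}_p .
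\]
\item[(iii)] If $N$ is large, $M$ is fixed, $|x|\le Mt$ and $t$ is large, then
\[
|\U^tf_0(x)|_2\lesssim e^{-(1-\ep)\min\{Mt^\kappa,\Lambda_p(t)\}}\tn{f_0}_p .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain these bounds with a fixed multiple of $\ep$ in place of $\ep$. Call a path \emph{slow} if $\min|\xi_j|\le\max\{N,\ep v\}$. By \eqref{q}, a slow path has $\sum q\ge(1-\ep)v^2/4-N^2$. Then \eqref{flight} gives
\[
\cA\ge(1-3\ep)c_*(|x|+\cs t)^\kappa+\ep v^2/4-C .
\]
By \eqref{act} with $\beta=0$, the slow paths contribute $O(\mathcal Y_{4\ep})\tn{f_0}_0$. Only slow paths occur in (i) and in the first part of (ii).

On any other path all speeds lie in $[\ep v,v]$. Hence $\alpha|\xi_0|^p+\cA\gtrsim v^p+tv^\ga$, with $v\gtrsim u$. This is $\gtrsim\cE_p$ if $\ga\ge0$, or if $t\le1$, or if $\ep v\le4u$. In the remaining case the mean velocity $t^{-1}\sum s_j\xi_j$ has modulus at most $2u\le|\xi_0|/2$. It follows that $\sum|\xi_j-\xi_{j-1}|\ge\ep v/2$. Now
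\begin{equation}\label{step}
q(\xi_j,\xi_{j-1})+2\log\jb{\xi_j}\ge\tfrac18|\xi_j-\xi_{j-1}|^2+2\log\jb{\xi_j}\ge|\xi_j-\xi_{j-1}|\sqrt{\log\jb{\xi_j}} .
\end{equation}
So $\alpha|\xi_0|^p+\cA\gtrsim v^p+v\sqrt{\log v}+tv^\ga\gtrsim u^p+\Lambda_p$. Using \eqref{act} with $\beta=\alpha|\xi|^p$, we get (ii).

For (iii) we need only consider paths with $\cA\le Mt^\kappa$. If $\ga\ge0$ there are none, because $\cA\gtrsim t$. If $\ga<0$, then $t\jb v^\ga\lesssim t^\kappa$, so $v^2\gtrsim t^{\kappa(1-\ga)/|\ga|}$ and $\cA=o(v^2)$. By \eqref{q}, all speeds are $(1+o(1))v$ and all steps are $o(v)$. The mean velocity is bounded, so the polygon $\xi_0,\dots,\xi_n$ has length at least $(\pi-o(1))v$. Indeed, if its radial projection to $S^2$ had length at most $\pi-2\delta$, it would lie within the angle $\pi/2-\delta$ of its midpoint, and the mean velocity would be $\gtrsim\delta v$. Now \eqref{step} gives $\alpha|\xi_0|^p+\cA\ge(1-o(1))\Lambda_p(t)$.
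\end{proof}

\subsection{Regularization estimate}

\begin{lemma}\label{Lreg}
For each $m$ there is $n$ such that $\|\mathcal R^{(n)}(t)\|_{H^m_xL^2_\xi}\lesssim(1+t)^{n+1}\|f_0\|$.
\end{lemma}

\begin{proof}
Let $\operatorname{Re}z=1/(1+t)$ and $\eta\in\R^3$. For $|\eta|\ge1$, the set $|\operatorname{Im}z+\xi\cdot\eta|\le|\eta|^{1/2}$ is a slab of width $2|\eta|^{-1/2}$. The multiplier $(z+\nu+i\xi\cdot\eta)^{-1}$ is bounded by $1+t$ everywhere, and by $|\eta|^{-1/2}$ off this slab. By \eqref{slab},
\[
\|K(z+\nu+i\xi\cdot\eta)^{-1}\|_{L^2_\xi\to L^2_\xi}\lesssim(1+t)\jb\eta^{-(3-b)/4}.
\]
The Laplace--Fourier transform of $Kh^{(n)}$ is the $n$-th power of this operator applied to the transform of $Kh^{(0)}$. For $n\ge4m/(3-b)$, Plancherel's theorem in $(s,x)$ gives
\[
\int_0^\infty e^{-2s/(1+t)}\|Kh^{(n)}(s)\|^2_{H^m_xL^2_\xi}ds\lesssim(1+t)^{2n+1}\|f_0\|^2 .
\]
Since $\G^t$ is a contraction on $H^m_xL^2_\xi$, the Cauchy--Schwarz inequality on $[0,t]$ finishes the proof.
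\end{proof}

\section{Global wave structures}\label{GW}

\subsection{Outside the sound cone}
Fix a small $\ep>0$ and put
\[
y=x_1-\cs t,\qquad a=(1-\ep)/4,\qquad\la_R=(1-\ep)\nu_\infty R^{\ga-1},\qquad\varphi=(-L)^{-1}\varpi E\in\mathcal S .
\]
Recall that $\Pz\varpi E=0$ and $A=\jb{\varpi E,\varphi}$.

\begin{lemma}\label{Lform}
If $R$ is large, $0\le\la\le\la_R$ and $g=\one_Rg$, then $\jb{(L+\la\varpi)g,g}\le(1+\ep)A\la^2|g|_2^2$.
\end{lemma}

\begin{proof}
By \eqref{nuR}, $\la|\varpi|\one_R\le(1-\ep/2)\nu$. We first show that
\begin{equation}\label{coer2}
\jb{Lh,h}+\la\jb{|\varpi|\one_Rh,h}\le-c_\ep|h|_\sigma^2\qquad\text{if }\Pz h=0 .
\end{equation}
Put $h'=\one_Mh$ and $h''=h-h'$. The operator $K-\one_MK\one_M$ is $M$-small, and $\Pz h'=-\Pz h''$. So \eqref{coer} and Lemma \ref{LK} give
\[
\jb{Lh,h}\le-c|h'|_\sigma^2-|h''|_\sigma^2+\delta_M|h|_\sigma^2,
\]
where $\delta_M\to0$ as $M\to\infty$. The second term of \eqref{coer2} is at most $C_M\la|h'|_\sigma^2+(1-\ep/2)|h''|_\sigma^2$. Since $\la_R\to0$, we get \eqref{coer2} by taking first $M$ and then $R$ large.

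We may assume that $g$ is real and $|g|_2=1$. Write $\Pz g=\beta E+\chi$ with $\chi\perp E$, and $\Po g=\la\beta\varphi+h$. Then
\[
\jb{(L+\la\varpi)g,g}=A\la^2\beta^2+\jb{Lh,h}+\la\jb{\varpi\chi,\chi}+2\la\jb{\varpi\chi,\Po g}+\la\jb{\varpi\Po g,\Po g}.
\]
The third term is at most $-\cs\la|\chi|_2^2$. On $|\xi|>R$ we have $\Po g=-\Pz g$. Hence, as $R\to\infty$, the last two terms add up to at most
\[
\la\jb{|\varpi|\one_Rh,h}+C\la(|\chi|_2+o(1))(|h|_\sigma+\la).
\]
By \eqref{coer2} and Young's inequality, the total is at most $(A+o(1))\la^2$.
\end{proof}

Let $f_R$ be the solution, supported in $|\xi|\le R$, of
\[
\pa_tf_R+\xi\cdot\nabla_xf_R=\one_RLf_R,\qquad f_R(0)=\one_Rf_0 .
\]
The next result holds for $x\in\R^3$ and, with the same proof, for planar solutions, where $x=x_1\in\R$.

\begin{proposition}\label{Ptail}
Let $f_0$ vanish for $x_1\ge1$, and let $\|e^{a|\xi|^2}f_0\|\le1$. Then for large $R$ and all $r\in\R$,
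\[
\|f(t)-f_R(t)\|\lesssim(1+t)^2e^{-aR^2},\qquad
\|\one_{\{y\ge r\}}f(t)\|\lesssim(1+t)^2e^{-(1-2\ep)I(t,r)} .
\]
\end{proposition}

\begin{proof}
Let $0\le\la\le\la_R$. The function $e^{\la y}f_R$ solves the truncated equation with $L+\la\varpi$ in place of $L$. By Lemma \ref{Lform}, the truncated semigroup grows at most like $e^{(1+\ep)A\la^2t}$ in the norm $\|e^{\la y}\cdot\|$. With $w=e^{a|\xi|^2}$ and $N$ large, $\la\varpi-\nu+wK_sw^{-1}$ is dissipative on $|\xi|\le R$. As for \eqref{wt}, we conclude that
\[
\|we^{\la y}f_R(t)\|\lesssim(1+t)e^{(1+\ep)A\la^2t},
\]
uniformly in $R$ and $\la$. The difference $f-f_R$ solves \eqref{eq} with datum $\one_R^cf_0$ and source $\one_R^cKf_R$. Since $wKw^{-1}$ is bounded, the case $\la=0$ gives the first claim.

Similarly, $f_{R+1}-f_R$ solves the equation truncated at $R+1$. Its datum and source are the restrictions of $f_0$ and $Kf_R$ to $R<|\xi|\le R+1$. Take $\la=(1-\ep)\mu$ with $0\le\mu\le\mu_0:=\nu_\infty(R+1)^{\ga-1}$. Then
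\[
\|\one_{\{y\ge r\}}(f_{R+1}-f_R)(t)\|\lesssim(1+t)^2\exp\big\{-aR^2-(1-\ep)\big(\mu r-A\mu^2(1+t)\big)\big\}.
\]
By a direct computation and \eqref{cstar},
\[
\max_{0\le\mu\le\mu_0}\big(\mu r-A\mu^2(1+t)\big)=\min_{z\ge0}\Big\{\frac{(r-z)_+^2}{4A(1+t)}+\mu_0z\Big\}\ge I(t,r)-\frac{(R+1)^2}4 .
\]
This maximum is also nonnegative. So the best $\mu$ gives the bound $C(1+t)^2e^{-(1-2\ep)I(t,r)-\ep R^2/8}$. The same bound holds for $f_{R_0}$ itself, where $R_0$ is large and fixed. Summing $f=f_{R_0}+\sum_{R\ge R_0}(f_{R+1}-f_R)$ over integers $R$ gives the second claim.
\end{proof}

Now let $f_0$ be elementary and $d\ge0$. After a rotation, $x$ lies on the positive first axis. Let $\mathcal B$ be the unit ball centred at $x$. The function $f_R$ vanishes outside the ball of radius $1+Rt$, hence on $\mathcal B$ if $R=u-4$ is large. Proposition \ref{Ptail} gives
\[
\|\one_{\mathcal B}f(t)\|\lesssim(1+t)^2\min\{e^{-(1-2\ep)I(t,d)},e^{-cu^2}\}\lesssim(1+t)^2e^{-(1-3\ep)I(t,d)-c'u^2}.
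\]
By Lemma \ref{Lwave}(i), $W^{(n)}$ obeys the last bound pointwise on $\mathcal B$. To $\mathcal R^{(n)}$ we apply Lemma \ref{Lreg} and the inequality
\begin{equation}\label{GN}
\|g\|_{L^\infty(\mathcal B;L^2_\xi)}\lesssim\|g\|_{L^2(\mathcal B;L^2_\xi)}^{1-3/(2m)}\|g\|_{H^m(\mathcal B;L^2_\xi)}^{3/(2m)},\qquad m\ge2,
\end{equation}
with $m$ large. After renaming $\ep$, we obtain
\begin{equation}\label{rough}
|f(t,x)|_2\lesssim(1+t)^{C_\ep}e^{-(1-\ep)I(t,d)-cu^2},\qquad d\ge0 .
\end{equation}

\subsection{Inside the finite Mach number region}

\begin{proposition}\label{Pel}
If $f_0$ is elementary, then $|f(t,x)|_2\lesssim\mathcal W_\ep(t,x)$ for every $0<\ep<1$.
\end{proposition}

\begin{proof}
For bounded $t$ this follows from the Picard series and \eqref{rough}. Let $t$ be large, and let $n_0$ correspond to $m=2$ in Lemma \ref{Lreg}. The $H^2$ norm of $f-f_L-W^{(n_0)}$ is $O(t^{n_0+1})$. By Proposition \ref{Pexp} and Lemma \ref{Lwave}(i), its $L^2$ norm can be made $O(t^{-n'})$ with $n'$ as large as we wish. So \eqref{GN} shows that, for any $n$ and a suitable $f_L$,
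\begin{equation}\label{sup}
\sup_x|f(t,x)-f_L(t,x)|_2\lesssim t^{-n}.
\end{equation}
After integration in the azimuth about $x$, each term of \eqref{fL} has the form
\[
J=t^{-\frac{3+k+l}2}\int_{-1}^1\overline Y(\mu)\,\Gamma_j^{(2+k+3l)}\Big(\frac{|x|\mu-a_jt}{\sqrt t}\Big)d\mu ,
\]
where $\overline Y$ is a polynomial depending on $x/|x|$. Put
\[
\hat d=d/\sqrt t,\qquad H=t^{-2}\jb{\hat d}e^{-\hat d^2/(4A)},\qquad Z=(t+|x|^2)^{-3/2}.
\]

\emph{Case 1: $d\le0$.} We claim that
\begin{equation}\label{J}
|J|_2\lesssim t^{-\frac{k+l}2}Z\quad(a_j=0),\qquad
|J|_2\lesssim t^{-\frac{k+l}2}\jb{\hat d}^{k+3l}H+e^{-ct}\quad(a_j=\pm\cs).
\end{equation}
The first bound is clear for $|x|\le\sqrt t$. For $|x|\ge\sqrt t$, extending the integral to $\R$ changes it by $O(e^{-c|x|^2/t})$. The integral over $\R$ is $O((\sqrt t/|x|)^3)$, because a derivative of $\Gamma_j$ of order at least two is orthogonal to affine functions. The second bound is clear for $|x|\le\cs t/2$. Otherwise we change variables, and use that $\sqrt t/|x|\lesssim t^{-1/2}$ and that the argument of $\Gamma_j$ has modulus at least $|\hat d|$. Since $Z\gtrsim t^{-3}$ and $I(t,|d|)\le\hat d^2/(4A)$, this settles Case 1.

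\emph{Case 2: $d\ge0$.} Write $\int_{-1}^1=\int_\R-\int_{|\mu|>1}$. The second part contributes $O(\jb{\hat d}^CH+e^{-ct})$ to $J$. For fixed $t$ and $x/|x|$, the first part is a polynomial in $t/|x|$ of bounded degree, as the substitution $\mu=(a_jt+\sqrt t\,z)/|x|$ shows. Thus
\[
f(t,x)=P(t/|x|)+O(\jb{\hat d}^CH+t^{-n})
\]
with a polynomial $P$ of bounded degree. By \eqref{rough}, $P=O(t^{-n})$ for $2\cs t\le|x|\le3\cs t$. All norms on polynomials of bounded degree are equivalent, so $P=O(t^{-n})$ for all $|x|\ge\cs t$.

Let $M=(C_\ep+2)/\ep$ and $n\ge M+2$. Where $I(t,d)\le M\log t$, the number $u$ is bounded and $t^{-n}\le t^{-2}e^{-I(t,d)}$, so $|f|_2\lesssim\mathcal W_{\ep}$. Where $I(t,d)\ge M\log t$, \eqref{rough} gives $|f|_2\lesssim\mathcal W_{2\ep}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{gen}
Duhamel's formula gives $f=\U f_0+\G*K_c\U f_0$. By Lemma \ref{Lwave}(ii), the source $K_c\U^sf_0$ is supported in $|\xi|\le N$ and is bounded by $C\mathcal Y_{\ep/2}\tn{f_0}_0$. We cut it into unit cubes and apply Proposition \ref{Pel}:
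\[
|f(t,x)-\U^tf_0(x)|_2\lesssim\tn{f_0}_0\sum_{x'\in\mathbb Z^3}\int_0^t\mathcal W_\ep(t-s,x-x')\mathcal Y_{\ep/2}(s,x')\,ds .
\]
Let $z=|x'|+\cs s$. Let $d',u'$ belong to $(t-s,x-x')$, and $u''$ to $(s,x')$. Then
\begin{gather*}
|d-d'|\le z,\qquad u\le u'+u'',\qquad I(t,|d|)\le I(t-s,|d'|)+c_*z^\kappa,\\
1+t\lesssim(1+t-s)\jb z,\qquad 1+t+|x|^2\lesssim(1+t-s+|x-x'|^2)\jb z^2 .
\end{gather*}
After decreasing $c$, these show that the integrand is at most $C\mathcal W_\ep(t,x)\jb z^3e^{-\ep c_*z^\kappa/2}$. The case $d'\le0<d$ needs a comment. There $d\le z$, $u'\lesssim1$ and $(1+t+|x|^2)^{-3/2}\lesssim(1+t)^{-2}$, so the contribution of the second term of $\mathcal W_\ep(t-s,x-x')$ is covered by the first term of $\mathcal W_\ep(t,x)$. Hence
\begin{equation}\label{fluid}
|f(t,x)-\U^tf_0(x)|_2\lesssim\mathcal W_\ep(t,x)\tn{f_0}_0 .
\end{equation}
Since $\mathcal Y_{\ep/2}\lesssim\mathcal W_\ep$, Lemma \ref{Lwave}(ii) completes the proof. \qed

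\medskip
We note two consequences for $p=2$. Young's inequality gives $\cE_2\gtrsim(t+|x|)^\kappa+u^2$. So $\cN_2\lesssim e^{-cu^2}$ everywhere, and
\begin{gather}
\sum_{x'\in\mathbb Z^3}\cN_2(t,x-x')^\beta\le C_\beta(1+t)^3\qquad(\beta>0),\label{sum}\\
\cN_2(t,x)\lesssim(1+t)^{-2}e^{-c\Phi(t,d)}\quad(d\ge0),\qquad\Phi(t,r):=I(t,r)+\frac{r^2}{(1+t)^2}.\label{N2}
\end{gather}

\section{Lower bounds}\label{LB}

\subsection{Fluid waves}\label{LBin}
We keep the notation $\hat d,H,Z$. The vector $\Pz\int f_0\,dx$ can be prescribed at will by fixed multiples of continuous elementary data.

Take it first equal to $g=(E_0+E_1)/\sqrt2$. By \eqref{lead}, $\jb{f_L^0,g}$ has the Fourier transform $\cos(\cs\eta t)e^{-A\eta^2t}$. Therefore
\begin{equation}\label{huy}
\jb{f_L^0,g}=-\frac1{4\pi|x|t}\Big\{\Gamma_0'(\hat d)+\Gamma_0'\Big(\frac{|x|+\cs t}{\sqrt t}\Big)\Big\},
\end{equation}
which has modulus $\asymp H$ for $1\le|\hat d|\le\log t$. For $|\hat d|\ge\log t$, the quantities $\jb{\hat d}^CH$ are $O(t^{-4})$. By \eqref{sup} and \eqref{J}, we get
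\[
\cN_p\ge cH-o(H+Z)\qquad\text{for }\hat d\le-1 .
\]

Next take $g=|x|^{-1}\sum_{i=1}^3x_i\chi_i$, with any unit vector in place of $x/|x|$ if $x=0$. Let $\Theta$ be the three-dimensional heat kernel at time $A_3t$. The terms with $a_j=0$ contribute to $\jb{f^0_L,g}$ the amount
\[
\Theta-\pa_{|x|}^2\Delta^{-1}\Theta=\frac1{2\pi|x|^3}\int_{|x'|\le|x|}\Theta\,dx'\asymp Z .
\]
So $\cN_p\ge cZ-CH$ for $\hat d\le-1$ and large $t$. A convex combination of the two inequalities proves Theorem \ref{T2}(a).

For $d\ge0$, the terms $J$ with $k+l\ge1$ are $O(t^{-5/2})$. Hence \eqref{huy} also gives
\begin{equation}\label{near}
\cN_2(t,x)\gtrsim t^{-2}e^{-d^2/(4At)}\qquad\text{for }\sqrt t\le d\le\sqrt{At\log t}.
\end{equation}

\subsection{Particle waves}
We first compare $\G$ with a positive semigroup. Let $a=(1-\ep)/4$, let $N\ge N_\ep$, and put $K_+=K_2\one_N^c$ and $K_-=K_2\one_N-K_1$. Let $\U_+^t$ be the sum of the Picard series with $K'=K_+$. It preserves positivity, and
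\begin{equation}\label{plus}
\G=\U_++\G*K_-\U_+ .
\end{equation}
The operator $e^{a|\xi|^2}|K_-|e^{a|\xi|^2}$ is bounded on $L^2_\xi$, by Lemma \ref{LK} and the formula for $k_1$. By \eqref{q}, every path satisfies
\[
a|\xi_0|^2+a|\xi_n|^2+(1-\ep)\cA\ge2av^2+(1-\ep)\sum s_j\nu(\xi_j).
\]
Suppose that $g$ is supported in $\{|x|\le1,\ |\xi|\ge R\}$, with $x\in\R^3$ or $x\in\R$. Then \eqref{act} and \eqref{flight} give
\begin{equation}\label{ret}
e^{a|\xi|^2}|K_-\U_+^tg(x,\xi)|\le m(\xi)\min\big\{e^{-2aR^2},\,e^{-aR^2-(1-2\ep)c_*(|x|+\cs t)^\kappa}\big\},
\end{equation}
where $|m|_2\lesssim\big|e^{a|\xi|^2}\sup_x|g|\big|_2$.

Fix a continuous $0\le\zeta(x)\le1$ which vanishes for $|x|\ge1$ and equals $1$ for $|x|\le1/2$.

\begin{lemma}\label{Lpart}
\textup{(i)} For all $t>0$ and $x$, $\cN_p(t,x)\ge\exp\{-\alpha|x/t|^p-t\nu(x/t)\}$.

\textup{(ii)} Let $\ga<0$ and assume \eqref{H}. If $v\to\infty$, $v^{1-\ga}\lesssim t\le v^{2-\ga}/(20\nu_\infty)$ and $|x|\le tv/2$, then
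\[
\cN_p(t,x)\ge\exp\big\{-(1+o(1))\big(\alpha v^p+\pi v\sqrt{\log v}+\nu_\infty tv^\ga\big)\big\}.
\]
\end{lemma}

\begin{proof}
(i) Take $f_0=\zeta(x)g(\xi)$, where $|g|_2=1$ and the support of $g$ shrinks to $x/t$. By \eqref{slab} and the Picard series, $f(t)-\mathbb S^tf_0\to0$ in $L^2_\xi L^\infty_x$.

(ii) Take $f_0=\zeta(x)\one_{\{||\xi|-v|\le1\}}$, so that $\tn{f_0}_p\lesssim ve^{\alpha(v+1)^p}$. Use \eqref{plus} and \eqref{ret} with $a=1/8$, a partition of unity in $x$, and \eqref{sum} with $\alpha=1/8$. This gives $|(\G^t-\U_+^t)f_0(x)|_2\lesssim e^{-v^2/16}$. It is therefore enough to show that
\begin{equation}\label{loop}
|\U_+^tf_0(x)|_2\ge\exp\big\{-(1+o(1))\big(\pi v\sqrt{\log v}+\nu_\infty tv^\ga\big)\big\}.
\end{equation}
All paths contribute positively, so we may keep only some of them. We use velocities with $||\xi|-v|\le1/v$. For these, the reverse form of \eqref{Grad} gives
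\begin{equation}\label{klow}
k_2\gtrsim v^{\ga-1}|V|^{-1}e^{-|V|^2/8}\qquad(|V|\ge1/2),
\end{equation}
and the damping factor in \eqref{path} is $\exp\{-(1+o(1))\nu_\infty tv^\ga\}$.

\emph{The turn.} Choose $\xi_0^\circ,\dots,\xi_n^\circ$ equally spaced on a shortest arc of the sphere $|\xi|=v$, with $\xi_0^\circ+\xi_n^\circ=2x/t$ and spacing $(4+o(1))\sqrt{\log v}$. Then $n\le(\pi/4+o(1))v/\sqrt{\log v}$. Require $|\xi_j-\xi_j^\circ|\le1$ for $0\le j\le n$, and $s_j\le v^{-\ga}$ for $1\le j\le n$. Each velocity ranges over a volume $\asymp1/v$. By \eqref{klow}, each step contributes at least
\[
v^{-\ga}\cdot v^{-1}\cdot v^{\ga-1}v^{-2-o(1)}=v^{-4-o(1)} .
\]
The whole turn contributes at least $\exp\{-(1+o(1))\pi v\sqrt{\log v}\}$.

\emph{The correction.} Fix these variables, and put
\[
T=t-\sum_{j=1}^ns_j=t-o(t),\qquad X=x-\sum_{j=1}^ns_j\xi_j=x+o(tv).
\]
Since $x\cdot\xi_0^\circ=|x|^2/t$, we have for $0\le s\le t$
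\[
|X-s\xi_0|^2-(T-s)^2v^2=2(tv^2-|x|^2/t)(s-t/2)+o(t^2v^2).
\]
This has a zero $s^\circ=t/2+o(t)$. The vector $\xi^\sharp=(X-s^\circ\xi_0)/(T-s^\circ)$ has modulus $v$ and equals $\xi_n+o(v)$. So we can go from $\xi_n$ to $\xi^\sharp$ through points of the sphere in $n'$ steps of lengths in $[1,\sqrt{\log v}]$. Here $n'=o(n)$ can be chosen independently of the fixed variables.

Let $\xi_{n+1},\dots,\xi_{n+n'}$ lie within $v^{-10}$ of these points. Let $s_{n+1},\dots,s_{n+n'}$ lie within $v^{-10}$ of $0,\dots,0,T-s^\circ$. As $t\lesssim v^5$, we have $|x-\sum s_j\xi_j|\le1/2$, so $f_0=1$ in \eqref{path}. The additional steps contribute at least $v^{-Cn'}=\exp\{-o(v\sqrt{\log v})\}$. This bounds from below the integral of $\U_+^tf_0(x,\xi)$ over $||\xi|-v|\le1$, and \eqref{loop} follows by the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(c)]
Part (i) of the lemma gives $\cN_p\ge e^{-C(u^p+tu^\ga)}$, which is the claim for $\ga\ge0$. Let $\ga<0$, and let $v_t$ be the minimizer in \eqref{Ep}. Then
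\begin{equation}\label{vt}
tv_t^\ga\asymp v_t^p+v_t\sqrt{\log v_t}\asymp\Lambda_p(t).
\end{equation}
For a large fixed $M$, part (ii) applies to $v=Mv_t$ and gives $\cN_p\ge e^{-C\Lambda_p}$ for $|x|\le tv/2$. For $|x|\ge tv/2$ we have $tu^\ga\lesssim\Lambda_p$, and part (i) suffices.
\end{proof}

\subsection{The tail of the Huygens wave}
Note that $E=(|\xi|^2/\sqrt{30}+\xi_1/\sqrt2)\sM$ is positive at high speeds. We construct a truncated acoustic mode that keeps this property.

\begin{lemma}\label{Lmode}
Let $\delta>0$ be small, $R\ge R_\delta$ and $\la_0=\delta R^{\ga-1}$. There are holomorphic functions $\varrho(\la)$ and $e(\la)=\one_Re(\la)$ on $|\la|<\la_0$, real for real $\la$, such that on $|\xi|\le R$
\begin{equation}\label{mode}
|e-E|\le C\delta\jb\xi^2\sM,\qquad|(L+\la\varpi-\varrho)e|\le Ce^{-R^2/6}\sM,
\end{equation}
with $C$ independent of $\delta$. Moreover $\varrho(0)=0$, $\varrho'(0)=O(e^{-R^2/6})$, and $\varrho''=2A+o(1)$ uniformly on $|\la|\le\la_0/2$ as $R\to\infty$.
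\end{lemma}

\begin{proof}
Let $K_R=\one_RK\one_R^c$. Since $\M$ decreases with $|\xi|$, \eqref{kb} gives $|\nu^{-1}K_Rg|_*\lesssim R^{-1}|\one_R^cg|_*$. We look for $\varrho=\la\mu$ and $e=\one_Rg$, where
\[
g=E+\chi+\psi,\qquad\chi\in\Ker L,\quad\chi\perp E,\quad\Pz\psi=0 .
\]
We solve the system
\begin{align*}
\psi&=L^{-1}\Po\{K_Rg-\la\one_R(\varpi-\mu)g\},\\
\Pz\varpi\chi-\mu E+\Pz\varpi\psi&=\mu\chi+\Pz\one_R^c(\varpi-\mu)g .
\end{align*}
The second equation says that $\Pz\one_R(\varpi-\mu)g=0$.

Use the norm $|\psi|_*+|\chi|_2+|\mu|$. Since $\cs$ is a simple eigenvalue of $\Pz\xi_1\Pz$, the left side is an isomorphism independent of $R$. We have
\[
|\one_R^cE|_*\lesssim R^{\ga-1},\qquad|\varpi E/\nu|_*\lesssim1,\qquad|\la|\one_R\jb\xi/\nu\lesssim\delta .
\]
By Lemma \ref{Linv}, the right side is $O(\la_0)$ at the origin. On a ball of radius $O(\la_0)$ its Lipschitz constant is $O(\delta+R^{-1})$. The contraction principle gives a solution of norm $O(\la_0)$, holomorphic in $\la$ and real for real $\la$. This implies the first bound in \eqref{mode}.

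The system gives $\one_R(L+\la\varpi-\varrho)e=-\one_R\Pz K_Rg$. Since $|K_Rg|_2\lesssim e^{-R^2/5}$, the second bound follows. Pairing the second equation with $E$, we find
\[
\mu=\jb{\psi,\varpi E}+O(e^{-R^2/6})=-\jb{L\psi,\varphi}+O(e^{-R^2/6})=A\la+O(|\la|\la_0+e^{-R^2/6}).
\]
Cauchy's estimates give the claims on $\varrho$.
\end{proof}

Suppose that $\widetilde E=\one_R\widetilde E$ is real and that $|\widetilde E-E|\le C'\delta\jb\xi^2\sM$ on $|\xi|\le R$. If $\delta$ is small in terms of $C'$, then for every fixed $M$ and large $R$,
\begin{equation}\label{pos}
K\widetilde E\ge\nu\sM\qquad\text{for }R<|\xi|\le MR .
\end{equation}
Indeed, $(c|\xi|^2-C)\one_R\le\widetilde E/\sM\le C\jb\xi^2$, so the negative contributions to \eqref{Kform} are $O(\nu\sM)$. On the set where $|\xi_*|\le1$ and $R/3\le|\xi|\sin\vartheta\le2R/3$, we have $R/4\le|\xi'|\le R$. As $B>0$, this set contributes at least $c_MR^2\nu\sM$. From \eqref{Kform} we also get $|K\widetilde E|\lesssim\jb\xi^3\sM$ everywhere. We now fix a small $\delta$.

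Put $\mathcal T(t,r)=\sup_{d\ge r}\cN_2(t,x)$.

\begin{proposition}\label{Plow}
For each $\ep_0>0$ there is $C$ such that
\[
\mathcal T(t,r)\ge e^{-(1+\ep_0)I(t,r)}\qquad\text{for }t\ge C,\quad C\sqrt{t\log t}\le r\le C^{-1}t^{2/(2-\kappa)} .
\]
\end{proposition}

\begin{proof}
It suffices to argue along sequences with $t\to\infty$, $r/\sqrt{t\log t}\to\infty$ and $r=o(t^{2/(2-\kappa)})$. Put $n=I(t,r)$. Powers of $t$ and $r$ are $e^{o(n)}$. Also $t\lesssim r^2/n$ and $n^{(3-\ga)/2}\lesssim r$. For small fixed $\beta$ and $\theta$, set
\[
\ell=\frac{\beta r}{\sqrt n},\qquad\eta_0=\frac n{\beta^2r},\qquad R=\theta\sqrt n,\qquad\ep=\frac{\theta^2}{36}.
\]
We take $\beta\le1/10$, so that $\ell^2\eta_0^2\ge100n$. Since $\eta_0\lesssim\beta^{-2}n^{(\ga-1)/2}$ and $\ga<1$, we can then take $\theta$ so small that $4\eta_0\le\delta R^{\ga-1}$. We work with planar solutions in the variables $\tau\in[0,t]$ and $y=x_1-\cs\tau$.

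\emph{Step 1: a wave packet.} With the functions of Lemma \ref{Lmode}, define the real function
\[
F(\tau,y)=\frac\ell{\sqrt{2\pi}}\int_{-\eta_0}^{\eta_0}e^{\Psi(i\eta)}e(i\eta)\,d\eta,\qquad\Psi(\la)=\frac{\ell^2\la^2}2+\tau\varrho(\la)-\la y .
\]
Let $D=D(\tau)=\ell^2+2A\tau$. Then $\Psi(0)=0$, $\Psi'(0)=-y+o(1)$, and $\Psi''=(1+o(1))D$ on $|\la|\le2\eta_0$.

Let $\la_y$ minimize $\Psi$ on $[-\eta_0,\eta_0]$. Put $\phi(\tau,y)=\ell D^{-1/2}e^{\Psi(\la_y)}$ if $\la_y$ is an interior point, and $\phi=0$ otherwise. The interior case occurs whenever $y^2\le4nD$. In the interior case,
\begin{equation}\label{phi}
|y|\le C_\beta r,\qquad\phi=e^{-y^2/(2D)+o(n)} .
\end{equation}
In the other case $\Psi(\la_y)\le-D\eta_0^2/4$.

Move the contour to $\la_y+i[-\eta_0,\eta_0]$. For real $\la$ between $0$ and $\la_y$ we have $\Psi(\la)\le0$ and $\operatorname{Re}\Psi(\la+i\eta)\le\Psi(\la)-D\eta^2/4$. So the horizontal sides contribute $O(e^{-4n})\sM$. The same holds for the new vertical side in the endpoint case. In the interior case,
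\[
\Psi(\la_y+i\eta)=\Psi(\la_y)-(1+o(1))D\eta^2/2 .
\]
By \eqref{mode}, we obtain in both cases
\[
F=\phi\widetilde E+O(e^{-3n})\one_R\sM ,
\]
where $\widetilde E=\widetilde E(\tau,y,\xi)$ is as in \eqref{pos}, with $C'$ independent of $\delta$. The same shift of contour gives
\[
\one_R(\pa_\tau+\varpi\pa_y-L)F=O(e^{-R^2/6}\phi+e^{-3n})\sM .
\]
On $|\xi|>R$ we have $(\pa_\tau+\varpi\pa_y-L)F=-KF$.

Multiply $F$ by a smooth cutoff in $y$ which equals $1$ for $|y|\le C_\beta r$ and $0$ for $|y|\ge C_\beta r+1$. Call the product $F_1$. Up to a term of $L^2_{y,\xi}$ norm $O(e^{-5n/2})$,
\[
(\pa_\tau+\varpi\pa_y-L)F_1=-\Sigma-\Sigma',\qquad
\Sigma=\phi\,\one_{\{R<|\xi|\le4\sqrt n\}}K\widetilde E,\qquad|\Sigma'|\lesssim e^{-R^2/6}\phi\sM .
\]
By \eqref{pos}, $\Sigma\ge\phi\nu\sM\one_{\{R<|\xi|\le4\sqrt n\}}\ge0$.

Let $f$ be the planar solution whose datum is $F(0)$ times a continuous cutoff equal to $1$ for $|y|\le3\beta r$ and $0$ for $|y|\ge4\beta r$. By \eqref{phi}, $\|f(0)-F_1(0)\|=O(e^{-5n/2})$. So \eqref{plus} gives
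\begin{equation}\label{dec}
f=F_1+\U_+*\Sigma+\mathcal Z,\qquad\mathcal Z=\G*\Sigma'+\G*K_-\U_+*\Sigma+O_{L^2}(e^{-2n}).
\end{equation}

\emph{Step 2: the error.} Put $n'=I(t+\ell^2/(2A),r)\le n$. By \eqref{Isub}, for all $\tau,y,z$,
\begin{equation}\label{chain}
\frac{y^2}{2D(\tau)}+c_*|z|^\kappa+I(t-\tau,r-y-z)\ge n' .
\end{equation}
Cut the sources into unit intervals in $y$. By \eqref{phi} and Proposition \ref{Ptail}, the piece of $\Sigma'$ at $(\tau,y)$ contributes to $\|\one_{\{y\ge r\}}\mathcal Z(t)\|$ at most
\[
\exp\Big\{-\frac{R^2}6-\frac{y^2}{2D(\tau)}-(1-2\ep)I(t-\tau,r-y)+o(n)\Big\}.
\]
To the piece of $\Sigma$ at $(\tau,y)$ we apply \eqref{ret}, and we cut the result again into unit intervals, centred at $y+z$. Since $a\ge1/6$, each of these contributes at most
\[
\exp\Big\{-\frac{R^2}6-\frac{y^2}{2D(\tau)}-(1-2\ep)\big(c_*|z|^\kappa+I(t-\tau,r-y-z)\big)+o(n)\Big\}.
\]
Keep the factor $e^{-\ep c_*|z|^\kappa}$ for the sum over $z$, and use \eqref{chain} for the rest. The sum over $y$ and the time integrals cost $e^{o(n)}$. Since $3\ep n=R^2/12$,
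\begin{equation}\label{err}
\|\one_{\{y\ge r\}}\mathcal Z(t)\|\le e^{-n'-R^2/12+o(n)} .
\end{equation}

\emph{Step 3: the main term.} Let $z\in[0,r]$ attain the minimum that defines $n'$, and let $r\le y\le r+1$.

If $z=0$, then $F_1(t,y,\xi)\ge e^{-n'-o(n)}$ on a fixed velocity ball on which $\widetilde E\ge c$. Also $\U_+*\Sigma\ge0$.

If $z>0$, the first and second order conditions for a minimum give $(1-\kappa)(r-z)\le z$, so $z\asymp r$. Let $v$ attain the minimum in \eqref{cstar}. Then $n\lesssim v^2\le4n$. For small $\theta$, the ball $|\xi-(v,0,0)|\le1$ therefore lies in $\{R<|\xi|\le4\sqrt n\}$. On this ball $F_1=0$, and
\[
(\U_+*\Sigma)(t,y,\xi)\ge(\mathbb S*\Sigma)(t,y,\xi)\ge\nu\sM\int_0^te^{-\nu s}\phi(t-s,y-\varpi s)\,ds .
\]
Keep only those $s$ for which $|y-\varpi s-(r-z)|\le1$. They fill an interval of length $\asymp1/v$ and satisfy
\[
s=(1+o(1))z/v\lesssim r^{1-\kappa/2}=o(t).
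\]
By \eqref{phi}, the right side is at least
\[
\exp\Big\{-\frac{v^2}4-\nu_\infty v^{\ga-1}z-\frac{(r-z)^2}{2D(t)}-o(n)\Big\}=e^{-n'-o(n)} .
\]
In both cases \eqref{dec} and \eqref{err} give a point $y\in[r,r+1]$ with $|f(t,y)|_2\ge e^{-n-o(n)}$.

\emph{Step 4: localized data.} Regard $f(0)$ as a function of $x\in\R^3$. A partition of unity writes it as a sum of continuous data supported in unit balls centred at points $x'\in\mathbb Z^3$ with $|x_1'|\le5\beta r$. Each has $\tn{\cdot}_2\lesssim e^{\alpha R^2}$. At $x=(\cs t+y,0,0)$, \eqref{sum} gives
\[
e^{-n-o(n)}\lesssim e^{\alpha\theta^2n}\sum_{|x'_1|\le5\beta r}\cN_2(t,x-x')\le e^{\alpha\theta^2n+o(n)}\,\mathcal T(t,(1-5\beta)r)^{1-\beta}.
\]
Apply this with $r/(1-5\beta)$ in place of $r$ and use \eqref{Iscale}. Since $\beta$ and $\theta$ can be arbitrarily small, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(b)]
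For large $t$, the bound
\begin{equation}\label{Tlow}
\mathcal T(t,r)\gtrsim t^{-2}e^{-C\Phi(t,r)}
\end{equation}
holds in the range of \eqref{near} and in the range of Proposition \ref{Plow}. It also holds for $r\ge t^{2/(2-\kappa)}$, by Lemma \ref{Lpart}(i), because there $tu^\ga\lesssim u^2$. The endpoints of each gap between these ranges have a bounded ratio. Since $\mathcal T$ is nonincreasing in $r$ and $\Phi$ satisfies \eqref{Iscale}, the bound \eqref{Tlow} holds for all $r\ge\sqrt t$.

For these $r$ we have $\Phi(t,r)\gtrsim1$. By \eqref{N2} and \eqref{Iscale}, $\mathcal T(t,Mr)\le\mathcal T(t,r)/4$ for a large fixed $M$. So some $x$ with $r\le d\le Mr$ has $\cN_2(t,x)\ge\mathcal T(t,r)/2$. Finally $\cN_p\ge e^{-\alpha}\cN_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We have $I(t,r)=O(t^\kappa)$ and $I(t,r)/\log t\to\infty$. The upper bound for the supremum follows from \eqref{fluid} and Lemma \ref{Lwave}(iii) with $M$ large, since $\ep$ is arbitrary.

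For the lower bound, Proposition \ref{Plow} gives $\mathcal T(t,r)\ge e^{-(1+o(1))I(t,r)}$. On the other hand $\inf_x\cE_2(t,x)/t^\kappa\to\infty$. So Theorem \ref{T1} and \eqref{Iscale} give
\[
\mathcal T(t,(1+\varsigma)r)\le\exp\{-((1+\varsigma)^\kappa-o(1))I(t,r)\}.
\]
Hence the supremum of $\cN_2$ over the shell, and with it that of $\cN_p$, is at least $e^{-(1+o(1))I(t,r)}$.

If $\ga\ge0$ or $p=2$, then $\Lambda_p\ge I(t,r)$ for large $t$, and we are done. If $\ga<0$ and $p<2$, then $tv_t^\ga=o(v_t^2)$ by \eqref{vt}. Lemma \ref{Lpart}(ii) with $v=v_t$ then gives $\cN_p\ge e^{-(1+o(1))\Lambda_p(t)}$ at every point of the shell.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGN} E. Bouin, V. Calvez, E. Grenier and G. Nadin, Large scale asymptotics of velocity-jump processes and non-local Hamilton--Jacobi equations, arXiv:1607.03676.

\bibitem{BKLP} F. Brosset, T. Klein, A. Lagnoux and P. Petit, Large deviations at the transition for sums of Weibull-like random variables, arXiv:2007.08164.

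\bibitem{EP} R. Ellis and M. Pinsky, The first and second fluid approximations to the linearized Boltzmann equation, J. Math. Pures Appl., 54 (1975), 125--156.

\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation, II, in Rarefied Gas Dynamics, Vol. 1, Academic Press, New York, 1963, 26--59.

\bibitem{GMM} M.P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential H-theorem, M\'em. Soc. Math. Fr., 153 (2017).

\bibitem{Guo} Y. Guo, Classical solutions to the Boltzmann equation for molecules with an angular cutoff, Arch. Ration. Mech. Anal., 169 (2003), 305--353.

\bibitem{Ka} S. Kawashima, The Boltzmann equation and thirteen moments, Japan J. Appl. Math., 7 (1990), 301--320.

\bibitem{LLY} M.-Y. Lee, T.-P. Liu and S.-H. Yu, Large-time behavior of solutions for the Boltzmann equation with hard potentials, Comm. Math. Phys., 269 (2007), 17--37.

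\bibitem{LWYZ} Y. Lei, X. Wei, T. Yang and H. Zhao, Optimal time decay of the Boltzmann equation with cutoff soft potentials in the whole space, arXiv:2610.32296.

\bibitem{LLWW} Y.-C. Lin, M.-J. Lyu, H. Wang and K.-C. Wu, Space-time behavior of the solution to the Boltzmann equation with soft potentials, J. Differential Equations, 322 (2022), 180--236.

\bibitem{LWW} Y.-C. Lin, H. Wang and K.-C. Wu, Quantitative pointwise estimate of the solution of the linearized Boltzmann equation, J. Stat. Phys., 171 (2018), 927--964; arXiv:1712.03331.

\bibitem{LWW23} Y.-C. Lin, H. Wang and K.-C. Wu, Mixture estimate in fractional sense and its application to the well-posedness of the Boltzmann equation with very soft potential, Math. Ann., 387 (2023), 2061--2103.

\bibitem{LWW24} Y.-C. Lin, H. Wang and K.-C. Wu, Space-time structure and particle-fluid duality of solutions for Boltzmann equation with hard potentials, arXiv:2411.11253.

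\bibitem{LY1} T.-P. Liu and S.-H. Yu, The Green's function and large-time behavior of solutions for the one-dimensional Boltzmann equation, Comm. Pure Appl. Math., 57 (2004), 1543--1608.

\bibitem{LY2} T.-P. Liu and S.-H. Yu, Green's function of Boltzmann equation, 3-D waves, Bull. Inst. Math. Acad. Sin. (N.S.), 1 (2006), 1--78.

\bibitem{Na} A.V. Nagaev, Integral limit theorems taking large deviations into account when Cram\'er's condition does not hold, I, II, Theory Probab. Appl., 14 (1969), 51--64, 193--208.

\bibitem{SG} R.M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, Arch. Ration. Mech. Anal., 187 (2008), 287--339.

\bibitem{Uk} S. Ukai, On the existence of global solutions of mixed problem for non-linear Boltzmann equation, Proc. Japan Acad., 50 (1974), 179--184.

\bibitem{YY} T. Yang and H. Yu, Spectrum structure and solution behavior of the Boltzmann equation with soft potentials, Indiana Univ. Math. J. (2024).

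\end{thebibliography}
\end{document}
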